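\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ob}[thm]{Observation}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{How to grab all red cherries but one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two players take turns removing extreme points from a set of red and green points in the plane, and both want the red ones. If the number of points is odd, the first player is known to get a red point. We show that she cannot count on a second one, even if a quarter of all points are red. We also prove that taking an available red point is always optimal. This solves the two problems left open by Dvorak and Nicholson.
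\end{abstract}

\maketitle

\section{The Problem}

\noindent A \emph{cake} is a finite set of points in the plane, no three on a line. Its points are called \emph{cherries}, and each has a non-negative weight. In the \emph{convex grabbing game} Alice and Bob clear a cake under these rules:
\begin{enumerate}
 \item The players take one cherry per turn, and Alice has the first turn;
 \item A cherry may be taken only if it is an extreme point of the convex hull of the remaining cherries;
 \item The game ends when no cherry is left.
\end{enumerate}
Both players want as much weight as possible. The basic case is that of \emph{red-green cakes}, where every cherry is either \emph{red}, of weight $1$, or \emph{green}, of weight $0$.

Is there a positive fraction of the weight that Alice can always secure? On \emph{even} cakes, those with an even number of cherries, there is not: a red cherry inside a green triangle goes to Bob. On \emph{odd} cakes Alice makes the first and the last move, and the question has been open. We answer it in the negative. For every $k$ we construct an odd cake with $k$ red cherries of which Bob gets $k-1$, and no odd cake is worse for Alice.

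The set of remaining cherries is the \emph{position}. A cherry of a position is \emph{exposed} if it may be taken, and \emph{hidden} otherwise. The hidden cherries are those lying inside a triangle of three others.

\begin{ob}\label{ob:mono}
 A cherry exposed in $S$ is exposed in every subset of $S$ that contains it.
\end{ob}

The advantage of an odd cake was noticed by Matsumoto, Nakamigawa and Sakuma~\cite{MNS}, who showed that Alice always gets a red cherry if there is one. We include a short proof.

\begin{prop}\label{prop:one}
 On an odd cake Alice can get any one cherry of her choice.
\end{prop}
\begin{proof}
 Let $r$ be the chosen cherry. Alice takes it as soon as she finds it exposed. Suppose she finds it hidden, and consider a triangle of remaining cherries that has $r$ in its interior and has the smallest area. There is no second cherry inside, as it would split the triangle into three smaller ones. The position is odd, so some cherry lies outside the triangle. Hence some exposed cherry is not a corner of the triangle. Alice takes that one, and $r$ is still hidden on Bob's turn.
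\end{proof}

For odd $n$ and $1\leq k\leq n$, let $f(n,k)$ be the largest number of red cherries that Alice can secure on every red-green cake with $n$ cherries, $k$ of them red. Bob has only $\frac{n-1}{2}$ turns, so Proposition~\ref{prop:one} gives
\begin{equation}\label{eq:lower}
 f(n,k)\geq \ell(n,k):=\max\Bigl\{1,\;k-\frac{n-1}{2}\Bigr\}.
\end{equation}
The same count applies to arbitrary weights.

\begin{prop}\label{prop:share}
 Alice can secure $\frac{2}{n+1}$ of the weight of an odd cake with $n$ cherries.
\end{prop}
\begin{proof}
 She goes for a heaviest cherry, say of weight $W$. Then she collects at least $W$, and Bob at most $\frac{n-1}{2}W$.
\end{proof}

The game was introduced in~\cite{MNS}, together with the question by how much Bob can win on an odd red-green cake. Dvorak and Nicholson~\cite{DN} found odd cakes with $4t+1$ cherries, for odd $t\geq 3$, on which Bob gets at least $\frac{3t-1}{2}$ of the $2t$ red ones. They posed two problems. The first is to determine
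\[
 \gamma=\limsup_{k\to\infty}\ \max_{n\geq k,\ n\text{ odd}}\ \frac{k-f(n,k)}{k},
\]
for which their cakes give $\frac34\leq\gamma\leq 1$. The second is their \emph{greedy-move conjecture}: whenever a red cherry is exposed, some optimal move takes a red cherry. We prove that $\gamma=1$ and that the conjecture holds.

Our cakes owe something to two earlier constructions. Their building blocks are versions of the \emph{moons} of~\cite{DN}, which are even cakes on which Bob gets every red cherry. The idea of arranging parities so that Bob always has a harmless reply, whichever valuable items are already gone, was used by Micek and Walczak~\cite{MW} for a sharing game on graphs. Their odd graphs have exponentially many vertices in terms of the number of valuable ones.

Section~\ref{sec:greedy} proves the greedy-move conjecture and is independent of the rest. In Section~\ref{sec:cake} we place many small moons along a parabola and work out which cherries hide which. Section~\ref{sec:bob} turns this into a strategy for Bob. It shows that~\eqref{eq:lower} is exact for $k\leq\frac{n+1}{4}$ and is off by $O(\sqrt n)$ for all $k$, and that Proposition~\ref{prop:share} is asymptotically tight up to a factor of $2$.

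\section{Two Moves Behind -- The Greedy Move}\label{sec:greedy}

\noindent We prove a statement for arbitrary weights $w$, which also bounds the damage that any other move can do. For coins taken from stacks or from the ends of a row, the optimality of taking an available heaviest coin is known as the greedy move principle~\cite{Idz}. Our proof uses the familiar device of an imagined game, see for instance~\cite{BKR}. The player follows an optimal strategy in her imagination and carries out its moves with a delay.

\begin{thm}\label{thm:greedy}
 Suppose that the player to move in a position $S$ can secure weight $A$ from $S$. Let $W$ be the largest weight in $S$ and let $x$ be exposed in $S$. Then she can secure $A-(W-w(x))$ by a strategy that begins with $x$.
\end{thm}

\begin{proof}
 Call the player to move Alice, and fix a strategy $\Sigma$ that secures $A$. We may assume that $\Sigma$ begins with a cherry $p\neq x$. If $S=\{p,x\}$, then $A\leq W$ and we are done, so let $|S|\geq3$.

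 Alice takes $x$. She imagines a second game on $S$, in which she took $p$, Bob took $x$, and $\Sigma$ answered with a cherry $q$. Let $I$ denote the position of the imagined game. It is Bob's turn in both games, and the following hold:
 \begin{enumerate}
  \item The real position is $I\cup\{p,q\}$;
  \item $p$ is exposed in $I\cup\{p,q\}$, and $q$ is exposed in $I\cup\{q\}$;
  \item Alice's real cherries are her imagined ones without $p$ and $q$, together with $x$.
 \end{enumerate}
 Alice maintains these conditions, with changing $p$ and $q$, as follows. All moves below are legal by (2) and Observation~\ref{ob:mono}. Let $y$ be the cherry that Bob really takes.

 \medskip
 \noindent\emph{Case 1.} $y\in\{p,q\}$.

 Alice takes the other one of the two. Now both games are in position $I$ with Bob to move, and Alice follows $\Sigma$ to the end.

 \medskip
 \noindent\emph{Case 2.} $y\in I$.

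 Alice really takes $p$, and lets the imagined Bob take $y$. If this ends the imagined game, the real one ends with Bob taking $q$. Otherwise $\Sigma$ answers with some $q'$, and (1)--(3) hold again with $(q,q')$ in place of $(p,q)$.

 \medskip
 In the end Alice owns $x$ and all but one of her imagined cherries. The imagined ones weigh at least $A$ in total, and the missing one weighs at most $W$.
\end{proof}

\begin{rem}
 On a red-green cake this says that \emph{every} move taking a red cherry is optimal. This is the strong form of the greedy-move conjecture, also stated in~\cite{DN}. It says as well that no single move costs more than one red cherry.
\end{rem}

\section{Baking the cake}\label{sec:cake}

\noindent Fix positive integers $T$ and $M$. We will use $M$ moons with $T$ red cherries each. Put
\[
 \delta=\frac{1}{4T},\qquad \sigma=\frac{\delta}{(T+1)^2}.
\]
Every $s$ with $0<s<\sigma$ satisfies
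\begin{equation}\label{eq:flat}
 (T+1)^2s<\delta\qquad\text{and}\qquad(2T+2)s<1.
\end{equation}
The \emph{template} consists of the green points $g_l$ and the red points $r_l$ given by
\[
 g_l=(l^2,\,l)\quad(0\leq l\leq T+1),\qquad r_l=(l^2,\,l-\delta)\quad(1\leq l\leq T).
\]
We call $l$ the \emph{index} of these points, and $r_l$ the \emph{partner} of $g_l$. From the lowest to the highest, the points are
\[
 g_0,\ r_1,\ g_1,\ r_2,\ g_2,\ \dots,\ r_T,\ g_T,\ g_{T+1}.
\]

For $1\leq m\leq M$ let $z_m=\bigl(m,\frac{\sigma m^2}{4M}\bigr)$. The \emph{$m$-th moon} is the image of the template under the map $v\mapsto z_m+\varepsilon v$, where $\varepsilon>0$ is small. Within one moon we keep the names $g_l$ and $r_l$, and the words lowest and highest refer to the order above. Moons with smaller $m$ are \emph{to the left}, and those with larger $m$ \emph{to the right}. Let $X$ be the union of all moons; see Figure~\ref{fig:moons}.

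\begin{figure}[ht]
 \centering
 \begin{tikzpicture}[scale=.6]
  \draw[gray] (1,0)--(7,.1)--(13,1)--(13.2,4.3)--(0,2.3)--(0,1)--cycle;
  \foreach \X/\Y in {0/0,6/.1,12/1}{
   \foreach \x/\y in {1/0,0/1,0/2.3}{\draw[fill=white] (\X+\x,\Y+\y) circle (3pt);}
   \foreach \x/\y in {.3/.9,.3/2.15}{\fill (\X+\x,\Y+\y) circle (3pt);}
  }
  \draw[fill=white] (7.1,3.05) circle (3pt);
  \draw[fill=white] (13.2,4.3) circle (3pt);
 \end{tikzpicture}
 \caption{A schematic view of three moons with $T=2$, after the highest cherry of the leftmost moon has been removed. Red cherries are drawn filled.}
 \label{fig:moons}
\end{figure}

\begin{lem}\label{lem:hide}
 For small enough $\varepsilon$ the following hold in every moon. Here $p$ is any cherry of a moon to the left, and $q$ is any cherry of a moon to the right.
 \begin{enumerate}
  \item[(H1)] If $i<l<j$, then $r_l$ is interior to the triangle $g_ig_lg_j$.
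  \item[(H2)] If $i<l\leq T$, then $r_l$ is interior to the triangle $g_ig_lq$.
  \item[(H3)] If $i<l<j$, then $g_l$ is interior to the triangle $g_ig_jp$.
  \item[(H4)] If $i<l$, then $g_l$ is interior to the triangle $g_ipq$.
 \end{enumerate}
\end{lem}

\begin{proof}
 In the template, the vertical line through $g_l$ crosses the segment $g_ig_j$ below $g_l$, at distance
 \[
  \frac{(l-i)(j-l)}{i+j}\geq\frac1{2T}>\delta
 \]
 from it. This proves (H1).

 A point is interior to a triangle if and only if the three directions from it to the corners span the plane and have a vanishing linear combination with positive coefficients. This is an open condition on the directions, so it suffices to check it in the limit $\varepsilon\to0$. Directions within a moon do not depend on $\varepsilon$. The directions towards $p$ and $q$ tend to $(-1,-s)$ and $(1,s')$, where $s$ and $s'$ are slopes of chords of the parabola through $z_1,\dots,z_M$. Both slopes lie in $(0,\sigma)$, and $s<s'$ by convexity.

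 The combinations for (H2), (H3) and (H4) are, in this order,
 \begin{gather*}
  \bigl(i^2-l^2,\;i-l+\delta\bigr)+\bigl[l-i-\delta-(l^2-i^2)s'\bigr](0,1)+\bigl[l^2-i^2\bigr](1,s')=0,\\
  \bigl[1-(l+j)s\bigr](-l-i,-1)+\bigl[1-(l+i)s\bigr](l+j,1)+\bigl[j-i\bigr](-1,-s)=0,\\
  \bigl[s'-s\bigr](-l-i,-1)+\bigl[1-(l+i)s'\bigr](-1,-s)+\bigl[1-(l+i)s\bigr](1,s')=0.
 \end{gather*}
 In each line the three vectors span the plane, and the coefficients in square brackets are positive by~\eqref{eq:flat}.
\end{proof}

For a set $S\subseteq X$, the \emph{leftmost} and the \emph{rightmost} moon are the first and the last moon that meet $S$.

\begin{lem}\label{lem:expose}
 For small enough $\varepsilon$ the following hold in every position $S\subseteq X$.
 \begin{enumerate}
  \item[(E1)] The lowest remaining cherry of each moon is exposed.
  \item[(E2)] In the leftmost moon, every remaining $g_l$ with $l\geq1$ is exposed, and so is every remaining $r_l$ for which $g_l$ is gone.
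  \item[(E3)] In the rightmost moon, a remaining $r_l$ is exposed if all cherries of larger index are gone.
 \end{enumerate}
\end{lem}

\begin{proof}
 Consider the $m$-th moon. In each case we give a linear function $\varphi$ whose unique maximum on $S$ is at the cherry in question. Within the moon, $\varphi$ orders the cherries as it orders the template. If $\varphi(z_m)>\varphi(z_{m'})$, then for small $\varepsilon$ all its values on the $m$-th moon exceed all its values on the $m'$-th.

 For (E1) take $\varphi(x,y)=\tau x-y$, where $\tau=\frac{\sigma m}{2M}$ is the slope of the parabola at $z_m$. Then $\varphi(z_m)>\varphi(z_{m'})$ for all $m'\neq m$. Two points of the template differ by at least $\delta$ in $y$ and by at most $(T+1)^2$ in $x$. By~\eqref{eq:flat} the lower one has the larger value.

 For (E2) take $\varphi(x,y)=2ly-x$. By~\eqref{eq:flat} we have $\varphi(z_m)>\varphi(z_{m'})$ for $m'>m$. On the template, $\varphi(g_i)=l^2-(l-i)^2$ and $\varphi(r_i)=\varphi(g_i)-2l\delta$. So $g_l$ has the largest value. If $l\leq T$, then $2l\delta<1$ and $r_l$ has the second largest.

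 For (E3) take $\varphi(x,y)=2x-y$, so that $\varphi(z_m)>\varphi(z_{m'})$ for $m'<m$. On the template, $\varphi(g_i)=2i^2-i$ is strictly increasing in $i$, and $\varphi(r_i)=\varphi(g_i)+\delta$. So $r_l$ has the largest value among the points of index at most $l$.
\end{proof}

Fix an $\varepsilon$ that suits both lemmas. They rest on finitely many strict inequalities, so they survive a small perturbation of $X$. We may therefore assume that no three points of $X$ are on a line. Our cakes will be subsets of $X$.

\section{Guarding The Moons -- A Strategy For Bob}\label{sec:bob}

\noindent A complete moon has an even number of cherries. The leftmost moon, however, can spare its highest green cherry, because the moons to its right hide its red cherries just as well. Bob's strategy is built on this one spare move.

\begin{defn}
 In a position $S\subseteq X$ a moon is \emph{closed} if its remaining red cherries are exactly the partners of its remaining green cherries other than the lowest and the highest of these. This includes the moons with no red and at most two green cherries left.

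 A moon is \emph{open} if at least two of its green cherries remain, each of them except the lowest has a partner, and these partners are exactly its remaining red cherries.

 The position is \emph{guarded} if all moons are closed, except that the leftmost one may be open.
\end{defn}

A closed moon with $t\geq1$ red cherries has $2t+2$ cherries left, and an open one has $2t+1$. A move in one moon never spoils the condition for another, since the leftmost moon stays leftmost until it is empty.

\begin{lem}\label{lem:spare}
 In a non-empty guarded position with an even number of cherries, some move leads to a guarded position.
\end{lem}

\begin{proof}
 If a non-empty moon has no red cherry left, take its lowest cherry. This is possible by (E1), and the moon stays closed.

 Otherwise every closed moon has an even number of cherries left. An open moon would make the total odd, so the leftmost moon is closed. It contains a red cherry and hence at least three green ones. The highest of these is exposed by (E2), and taking it leaves the moon open.
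\end{proof}

\begin{lem}\label{lem:answer}
 Let $S$ be a guarded position that meets at least two moons, and let $x$ be exposed in $S$. Then $x$ is green. Moreover, either $S\setminus\{x\}$ is guarded, or it has an exposed red cherry $r$ such that $S\setminus\{x,r\}$ is guarded.
\end{lem}

\begin{proof}
 The red cherries of a closed moon are hidden by (H1). An open moon is leftmost, so some cherry remains in a moon to its right, and its red cherries are hidden by (H2). Hence $x$ is green.

 If the moon of $x$ has no red cherry left, it stays closed and $S\setminus\{x\}$ is guarded. So assume that it has one, and let $l_0<l_1<\dots<l_t$ be the indices of its remaining green cherries. Then $t\geq2$ if the moon is closed, and $t\geq1$ if it is open.

 \medskip
 \noindent\emph{Case 1.} $x=g_{l_0}$.

 Once $x$ is gone, $r=r_{l_1}$ is the lowest cherry of the moon, and it is exposed by (E1). After $r$ is taken as well, a closed moon is closed again. An open one is open again or is reduced to one green cherry.

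 \medskip
 \noindent\emph{Case 2.} $x=g_l$, and its partner $r_l$ is in $S$.

 We claim that the moon is leftmost. If $l=l_t$, this holds because the moon is open. Otherwise $l_0<l<l_t$, and any cherry in a moon to the left would hide $x$ by (H3). So $r=r_l$ is exposed in $S\setminus\{x\}$ by (E2). After $r$ is taken, a closed moon is closed again, and an open one is open again or is reduced to one green cherry.

 \medskip
 \noindent\emph{Case 3.} $x=g_{l_t}$, and the moon is closed.

 If the moon is leftmost, it becomes open and $S\setminus\{x\}$ is guarded. If it is not, then it is rightmost, since otherwise $x$ would be hidden by (H4). So $r=r_{l_{t-1}}$ is exposed in $S\setminus\{x\}$ by (E3). After $r$ is taken the moon is closed again.
\end{proof}

\begin{thm}\label{thm:bound}
 If $n$ is odd and $1\leq k<\frac n2$, then
 \[
  f(n,k)\leq\Bigl\lceil\frac{2k}{n+1-2k}\Bigr\rceil .
 \]
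\end{thm}

\begin{proof}
 Construct $X$ for $M=\frac{n+1}{2}-k$ and $T=\lceil k/M\rceil$, so that $T$ is the claimed bound. Write $k=k_1+\dots+k_M$ with integers $0\leq k_m\leq T$ and $k_1\geq1$. From the $m$-th moon keep the cherries $g_0,\dots,g_{k_m+1}$ and $r_1,\dots,r_{k_m}$, but from the first moon omit $g_{k_1+1}$. The resulting cake is a guarded position with $2k+2M-1=n$ cherries, $k$ of them red.

 Suppose Alice is to move in a guarded position that meets at least two moons. By Lemma~\ref{lem:answer} she takes a green cherry. If the position is no longer guarded, the same lemma lets Bob restore this by taking a red cherry. If it is still guarded, then Bob keeps it so by Lemma~\ref{lem:spare}, as he moves when the number of cherries is even.

 Thus Alice gets no red cherry until only one moon is left. At that time at most $T$ red cherries remain.
\end{proof}

\begin{rem}
 If the proportion of red cherries is at most some $\rho<\frac12$, then the bound is at most $\lceil 2\rho/(1-2\rho)\rceil$, which does not depend on the size of the cake. The threshold $\frac12$ cannot be raised, because for any fixed larger proportion~\eqref{eq:lower} gives Alice linearly many red cherries.
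\end{rem}

It remains to compare Theorem~\ref{thm:bound} with the simple guarantees from the first section.

\begin{thm}\label{thm:final}
 Let $n\geq3$ be odd and let $1\leq k\leq n$.
 \begin{enumerate}
  \item If $n\geq4k-1$, then $f(n,k)=1$. In particular $\gamma=1$.
  \item We always have $\ell(n,k)\leq f(n,k)<\ell(n,k)+\sqrt{2n+2}$.
  \item The largest fraction of the weight that Alice can secure on all cakes with $n$ cherries is at least $\frac{2}{n+1}$ and at most $\frac{4}{n-1}$.
 \end{enumerate}
\end{thm}

\begin{proof}
 The lower bounds are~\eqref{eq:lower} and Proposition~\ref{prop:share}. For $n\geq4k-1$ the bound of Theorem~\ref{thm:bound} equals $1$, which proves (1). Choosing $k=\lfloor\frac{n+1}{4}\rfloor\geq\frac{n-1}{4}$ proves (3).

 The upper bound in (2) is trivial for $n=3$. For $n\geq5$ put
 \[
  N=\frac{n+1}{2},\qquad h=\bigl\lceil\sqrt N\,\bigr\rceil,\qquad k_0=N-h\geq1 .
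 \]
 For $k\leq k_0$, Theorem~\ref{thm:bound} gives $f(n,k)\leq\lceil k_0/h\rceil\leq h-1$. For $k>k_0$, start from the cake for $k_0$ and repaint any $k-k_0$ green cherries red. Bob plays as before, so Alice gets at most
 \[
  h-1+k-k_0=(k-N+1)+2h-2
 \]
 red cherries. Since $\ell(n,k)=\max\{1,k-N+1\}$, in both cases
 \[
  f(n,k)\leq\ell(n,k)+2h-2<\ell(n,k)+2\sqrt N=\ell(n,k)+\sqrt{2n+2}.\qedhere
 \]
\end{proof}

\medskip
\noindent\textbf{Final remarks.} The winning margin asked for in~\cite{MNS} is now known asymptotically in terms of the number $n$ of cherries. On the cake with $k_0$ red cherries from the last proof, Bob gets at least $k_0-2(h-1)=\frac n2-O(\sqrt n)$ more red cherries than Alice, and he cannot exceed his $\frac{n-1}{2}$ turns. The margin proved in~\cite{DN} is about $\frac n4$.

The only geometry in the proof of Theorem~\ref{thm:greedy} is Observation~\ref{ob:mono}. The theorem therefore holds in every dimension. It also holds for other games in which available items stay available, such as taking minimal elements from a weighted poset.

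Two gaps remain in Theorem~\ref{thm:final}. Where between $\frac{2}{n+1}$ and $\frac{4}{n-1}$ does Alice's guaranteed fraction lie? And when about half of the cherries are red, can she always get a number of them that grows like $\sqrt n$?

\end{document}
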